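\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dv}{div}

\title[Minimal lc centers of threefolds]{A short proof of the normality of minimal log canonical centers of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
\textsc{Abstract.} Arvidsson and Posva showed that minimal log canonical centers of threefold pairs are normal when the residue fields at closed points are perfect of characteristic different from $2$, $3$ and $5$. We give a short proof of their theorem. It extracts a single log canonical place and treats curves and surfaces at once. It does not use the connectedness principle, weak normality, or the known vanishing theorems over log canonical threefolds.
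\end{quote}

\tableofcontents

\section{Introduction}

Many inductive arguments in birational geometry restrict a log canonical pair to one of its minimal lc centers, and they need this center to be normal. In characteristic $0$, normality follows from Kodaira-type vanishing theorems \cite{Amb}, \cite[Chapter 4]{Kol13}. These fail in positive and mixed characteristic, where the following is known for threefolds.
\begin{itemize}
\item \textbf{Dlt pairs.} Their lc centers are normal if the residue fields at closed points are perfect of characteristic $p>5$ \cite{BK}. In characteristic $2$, even a plt center can fail to be normal \cite{CT}.
\item \textbf{Lc pairs on $\bQ$-factorial klt threefolds.} Over an algebraically closed field of characteristic $p>5$, Das and Hacon proved that minimal lc centers are normal \cite[Theorem 3.6]{DH}. The assumption on the ambient threefold lets them perturb the boundary until only one lc place is left.
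\item \textbf{Arbitrary lc pairs.} No such perturbation exists in general. This case was settled by Arvidsson and Posva \cite{AP}.
\end{itemize}
The purpose of this note is to give a simpler proof of the last result.

\begin{thmintro}[{\cite[Theorem 1]{AP}}; Theorem \ref{thm:main}]\label{thm:intro}
Let $(X,\Delta)$ be a three-dimensional log canonical pair. Assume that the residue field of every closed point of $X$ is perfect and not of characteristic $2$, $3$ or $5$. Then every minimal log canonical center of $(X,\Delta)$ is normal.
\end{thmintro}

The main case is that of a curve $C$, and the proof in \cite{AP} has three ingredients. The first is Arvidsson's vanishing $R^1g_*\sO(-E)=0$ for the exceptional divisor $E$ of a special dlt modification $g$ \cite[Proposition 14]{Arv}. This modification must carry an ample exceptional divisor. It is constructed with the non-$\bQ$-factorial MMP of \cite{Kol21}, and the vanishing comes from a filtration that runs through all the components of $E$. (The recent work \cite{AB} follows the same method.) The second ingredient is the connectedness principle of Filipazzi and Waldron \cite{FW}, which shows that $C$ is geometrically unibranch. The third is the theory of weak normality, which is used to factor $E\to C$ through the normalization of $C$.

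We use none of these results. We localize at a closed point $x\in C$, pick any lc place $S$ with center $C$, and run one ordinary MMP to reach a crepant model $f\colon Y\to X$ on which $-S$ is nef. The crepant pair on $Y$ need not be dlt, and $S$ need not be normal. Our observation is that this does no harm, because \emph{the singularities of the pair only matter at the generic points of the curves in $f^{-1}(x)$}. At those points we have a plt surface pair, simply because $x$ is not an lc center. We use this twice.
\begin{enumerate}
\item At those points, the sheaf $\sO_Y(-mS)/\sO_Y(-(m+1)S)$ agrees with a subsheaf to which Kawamata--Viehweg vanishing for surfaces applies. This gives $H^1(Y,\sO_Y(-S))=0$, so regular functions on $S$ come from $X$.
\item A function on the normalization of $C$ has no pole at those points, so it is a regular function on $S$.
\end{enumerate}
Together, (1) and (2) say that $C$ is normal. The only three-dimensional inputs are resolution of singularities, the MMP, and the Cohen--Macaulay property of divisorial sheaves on $\bQ$-factorial klt threefolds. The proof in \cite{AP} depends on all three as well.

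Several ideas below come from earlier work. Lifting functions from one anti-nef lc place is the strategy of \cite{DH}, where the extracted pair is plt. The Frobenius argument of \cite[Theorem 3.5]{DH} also takes advantage of one-dimensional fibers in order to work in codimension two. Crepant models that have an anti-nef exceptional divisor but are not dlt were used in \cite{ABP} to study depth. The filtration by the sheaves $\sO_Y(-mS)$, together with the use of the Cohen--Macaulay property to control its quotients, is due to Hacon and Witaszek \cite[\S 3]{HW}; see also \cite[Lemma 5, Proposition 7]{BK}. There the quotients are computed exactly, under a plt or dlt hypothesis. Here that computation is replaced by the comparison in Lemma \ref{lem:graded}.

\section{Preliminaries}

\subsection{Conventions and notations}
As in \cite{AP}, schemes are separated and essentially of finite type over an excellent finite-dimensional affine base with a dualizing complex, and dimension means absolute dimension. A \emph{pair} $(X,\Delta)$ consists of a normal scheme $X$ and a $\bQ$-divisor $\Delta$ with coefficients in $[0,1]$ such that $K_X+\Delta$ is $\bQ$-Cartier. For discrepancies, singularities of pairs and the negativity lemma, see \cite{KM} and, in the present generality, \cite[\S 2]{BMP}.

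An \emph{lc place} of an lc pair is a prime divisor on or over $X$ with discrepancy $-1$. Its image in $X$, with the reduced structure, is an \emph{lc center}. An lc center is \emph{minimal} if it contains no other one.

Let $Y$ be proper over a Noetherian local ring, with closed fiber $F$. For every coherent sheaf $\sF$ on $Y$ we have \cite[Tag 02V7]{Stacks}
\begin{equation}\label{eq:dim}
H^i(Y,\sF)=0\quad\text{for } i>\dim (F\cap \operatorname{Supp}\sF).
\end{equation}

\subsection{Adjunction and vanishing on surfaces}
The next two facts hold in every characteristic. The first is adjunction for the plt surface pair obtained by localizing at $\eta$.

\begin{lemma}[{\cite[2.31, 4.8]{Kol13}}]\label{lem:plt}
Let $(V,S+B)$ be an lc pair, where $S$ is a prime divisor and $B\geq 0$. Let $\eta$ be a codimension one point of $S$ whose closure is not an lc center. Then $\sO_{S,\eta}$ is a DVR, and the different $\Diff_{S^\nu}(B)$ on the normalization $S^\nu$ has coefficient $<1$ at $\eta$.
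\end{lemma}

The second is relative Kawamata--Viehweg vanishing for the klt surface pair $(T,\lceil L\rceil-L)$ over $\Spec H^0(T,\sO_T)$.

\begin{theorem}[{\cite[Theorem 3.3]{Tan}, \cite[10.4]{Kol13}}]\label{thm:KV}
Let $T\to C$ be a projective surjective morphism from a regular integral surface to an integral local scheme of positive dimension. Let $L$ be a $\bQ$-divisor on $T$ with snc support which is nef over $C$. If $\dim C=1$, assume also that $L$ has positive degree on the generic fiber. Then $H^1(T,\sO_T(K_T+\lceil L\rceil))=0$.
\end{theorem}

\subsection{Minimal models and klt singularities of threefolds}
Projective log resolutions exist in dimension at most three \cite[Proposition 2.14]{BMP}. We need the birational case of the MMP and one property of klt singularities.

\begin{theorem}[{\cite[Theorem G]{BMP}}]\label{thm:MMP}
Let $(W,B_W)$ be a $\bQ$-factorial dlt threefold pair, projective and birational over an affine integral scheme $X$ with no residue field of characteristic $2$, $3$ or $5$. Then one can run a $(K_W+B_W)$-MMP over $X$. It ends with a $\bQ$-factorial dlt pair $(Y,B)$, projective over $X$, such that $K_Y+B$ is nef over $X$.
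\end{theorem}

\begin{theorem}[{\cite[Theorems 3 and 19(2)]{BK}}]\label{thm:CM}
Let $Y$ be a $\bQ$-factorial klt threefold. Assume that its closed points have perfect residue fields of characteristic $p>5$, or that $Y$ is a $\bQ$-scheme. Then $\sO_Y(D)$ is Cohen--Macaulay for every Weil divisor $D$.
\end{theorem}

For $\bQ$-schemes, the vanishing assumed in \cite[Theorem 19]{BK} is provided by \cite{Mur}, as is noted there.

\section{Normality in characteristic $0$ or $>5$}

\begin{notation}\label{not:local}
Let $(X,\Delta)$ be an lc pair with $X=\Spec R$, where $(R,\fm)$ is a three-dimensional local ring whose residue field is perfect and not of characteristic $2$, $3$ or $5$. We assume that the closed point $x$ is not an lc center, and we fix an lc center $C$.
\end{notation}

\subsection{Extraction of one lc place}

\begin{proposition}\label{prop:model}
In the setting of Notation \ref{not:local}, there are a projective birational morphism $f\colon Y\to X$ with $Y$ $\bQ$-factorial and klt, a prime divisor $S\subset Y$ with $f(S)=C$, and a $\bQ$-divisor $B\geq 0$ not containing $S$, such that
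\[
K_Y+S+B=f^*(K_X+\Delta)\qquad\text{and}\qquad -S\text{ is $f$-nef}.
\]
Moreover, the reduced closed fiber $F$ of $f$ has the following properties:
\begin{enumerate}
\item[(a)] $F\subsetneq S$, and in particular $\dim F\leq 1$;
\item[(b)] if $\eta\in F$ is a codimension one point of $S$, then $\sO_{S,\eta}$ is a DVR and $\Diff_{S^\nu}(B)$ has coefficient $<1$ at $\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a projective log resolution $g\colon W\to X$ that contains an lc place $S_W$ with center $C$. Write the sum of $g^{-1}_*\Delta$ and the reduced exceptional divisor as $S_W+B_W$. Since $(X,\Delta)$ is lc, we have
\[
K_W+B_W=g^*(K_X+\Delta)+G_W-S_W,
\]
where $G_W\geq 0$ is exceptional and does not contain $S_W$. Let $f\colon (Y,B)\to X$ be the outcome of a $(K_W+B_W)$-MMP over $X$ (Theorem \ref{thm:MMP}). As $(Y,B)$ is $\bQ$-factorial and dlt, $Y$ is klt.

Let $G$ and $S$ be the pushforwards of $G_W$ and $S_W$ to $Y$. Then $G-S$ is $f$-nef and $f_*(S-G)\geq 0$, so $S-G\geq 0$ by the negativity lemma. Since $G$ and $S$ have no common component, $G=0$. Thus $K_Y+S+B=f^*(K_X+\Delta)$ and $-S$ is $f$-nef. If $S_W$ had been contracted, then $(Y,B)$ would be crepant to $(X,\Delta)$, and the discrepancy of $S_W$ would have dropped from $0$ for $(W,B_W)$ to $-1$ for $(Y,B)$. But an MMP does not decrease discrepancies \cite[3.38]{KM}. So $S$ is a prime divisor with $f(S)=C$.

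The fiber $F$ is connected and meets $S$. If it were not contained in $S$, it would contain a curve $\gamma\not\subset S$ that meets $S$. Then $S\cdot\gamma>0$, contradicting nefness. Also $F\neq S$, because $C\neq\{x\}$. This proves (a).

Finally, lc centers of $(Y,S+B)$ map onto lc centers of $(X,\Delta)$, so none of them lies in $F$. Hence (b) follows from Lemma \ref{lem:plt}.
\end{proof}

\subsection{A birational vanishing theorem}
We keep the notation of Proposition \ref{prop:model}.

\begin{lemma}\label{lem:graded}
For every $m\geq 1$ we have $H^1\big(Y,\sO_Y(-mS)/\sO_Y(-(m+1)S)\big)=0$.
\end{lemma}

\begin{proof}
Choose $K_Y$ and a Weil divisor $D\sim -mS$ so that $S$ is a component of neither $K_Y+S$ nor $D$. Restriction of rational functions to $S$ then identifies
\[
\sQ:=\sO_Y(D)/\sO_Y(D-S)\qquad\text{and}\qquad \omega_S=\sO_Y(K_Y+S)/\sO_Y(K_Y)
\]
with subsheaves of the constant sheaf $k(S)$. The second quotient is $\mathcal{E}xt^1(\sO_S,\omega_Y)$, which is the dualizing sheaf of $S$ because $Y$ is Cohen--Macaulay. We have to show that $H^1(S,\sQ)=0$.

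Let $\mu\colon T\to S$ be a projective resolution and $h\colon T\to Y$ the induced morphism, chosen so that
\[
L:=h^*(D-K_Y-S-B)
\]
has snc support. The trace map $\mu_*\omega_T\to\omega_S\subset k(S)$ is generically an isomorphism. Let $K_T$ be the divisor of the rational section of $\omega_T$ that corresponds to $1\in k(S)$. Then $\mu_*\sO_T(K_T)\subset\omega_S$ inside $k(S)$. We will compare $\sQ$ with
\[
\sG:=\mu_*\sO_T(K_T+\lceil L\rceil)\subset k(S).
\]

\smallskip\noindent\emph{Step 1: $H^1(S,\sG)=0$.}
The divisor $L$ is numerically equivalent to $-mh^*S$ over $C$, so it is nef over $C$. If $\dim C=1$, then after localizing at the generic point of $C$, the morphism $f$ is a birational morphism of normal surfaces and $S$ is an exceptional curve. This curve has negative self-intersection, so $L$ has positive degree on the generic fiber of $T\to C$. The Leray spectral sequence and Theorem \ref{thm:KV} give
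\[
H^1(S,\sG)\subset H^1(T,\sO_T(K_T+\lceil L\rceil))=0.
\]

\smallskip\noindent\emph{Step 2: $\sG\subset\sQ$.}
Put $D'=K_Y+S-D$, so that $h^*(D'+B)=-L$. Let $v$ be a local section of $\sO_Y(D')$ with $v|_S\neq 0$. The $\bQ$-divisor $\dv(v)+D'+B$ is effective and does not contain $S$. Pulling it back to $T$ gives $\dv_T(v|_S)\geq L$, and hence $\dv_T(v|_S)\geq\lceil L\rceil$. Therefore every local section $u$ of $\sG$ defines, on its domain, a homomorphism
\[
\sO_Y(D')\longrightarrow \mu_*\sO_T(K_T)\subset\omega_S,\qquad v\longmapsto u\cdot v|_S.
\]
By Theorem \ref{thm:CM} the sheaf $\sO_Y(D')$ is maximal Cohen--Macaulay, so $\mathcal{E}xt^1(\sO_Y(D'),\sO_Y(K_Y))=0$ \cite[3.3.10]{BH}. Thus our homomorphism lifts locally to $\sO_Y(D')\to\sO_Y(K_Y+S)$. The lift is multiplication by a local section $w$ of $\sO_Y(K_Y+S-D')=\sO_Y(D)$, and $w|_S=u$. So $u$ is a section of $\sQ$.

\smallskip\noindent\emph{Step 3: $\sG_\eta=\sQ_\eta$ at the generic point $\eta$ of every curve in $F$.}
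By Proposition \ref{prop:model}, $\sO_{S,\eta}$ is a DVR, so $\mu$ is an isomorphism over $\eta$. By the definition of the different \cite[4.2]{Kol13}, the divisor
\[
h^*(K_Y+S+B)-K_T=h^*D-K_T-L
\]
agrees with $\Diff_{S^\nu}(B)$ at $\eta$, so its coefficient there is $<1$. The coefficient of $\lfloor h^*D\rfloor-K_T-\lceil L\rceil$ at $\eta$ is no larger and is an integer, so it is $\leq 0$. Sections of $\sO_Y(D)$ restrict to sections of $\sO_T(\lfloor h^*D\rfloor)$, and we conclude that
\[
\sQ_\eta\subset\sO_T(\lfloor h^*D\rfloor)_\eta\subset\sG_\eta.
\]

\smallskip
By Steps 2 and 3, the support of $\sQ/\sG$ meets $F$ in a finite set. So $H^1(S,\sQ/\sG)=0$ by \eqref{eq:dim}, and Step 1 gives $H^1(S,\sQ)=0$.
\end{proof}

\begin{proposition}\label{prop:vanishing}
We have $H^1(Y,\sO_Y(-S))=0$. In particular, $R\to H^0(S,\sO_S)$ is surjective.
\end{proposition}

\begin{proof}
Put $\sF=\sO_Y(-S)$. By Lemma \ref{lem:graded} and induction, $H^1(Y,\sF/\sO_Y(-(n+1)S))=0$ for all $n\geq 1$. Since $F\subset S$, we can choose $n$ such that $nS$ is Cartier and $\sO_Y(-nS)\subset\fm\sO_Y$. Then $\sO_Y(-(n+1)S)\subset\fm\sF$.

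As $\dim F\leq 1$, the functor $H^1(Y,-)$ is right exact on coherent sheaves by \eqref{eq:dim}. Hence
\[
H^1(Y,\sF)\otimes_R R/\fm\cong H^1(Y,\sF/\fm\sF)=0,
\]
and $H^1(Y,\sF)=0$ by Nakayama's lemma. The second statement follows, since $H^0(Y,\sO_Y)=R$.
\end{proof}

\subsection{Normality of minimal lc centers}

\begin{theorem}\label{thm:main}
Let $(X,\Delta)$ be as in Theorem \ref{thm:intro}, and let $C$ be a minimal lc center. Then $C$ is normal.
\end{theorem}

\begin{proof}
Let $x\in C$ be a point other than the generic one. By minimality, its closure is not an lc center. If $\dim\sO_{X,x}\leq 2$, then $C$ is a component of $\lfloor\Delta\rfloor$ and $x$ has codimension one in $C$, so $\sO_{C,x}$ is a DVR by Lemma \ref{lem:plt}.

Otherwise $\dim\sO_{X,x}=3$ and $x$ is closed. After localizing at $x$ we are in the setting of Notation \ref{not:local}, and $C\setminus\{x\}$ is normal by the previous paragraph. Take $f\colon Y\to X$ and $S$ as in Proposition \ref{prop:model}. The sheaves $\sO_Y$ and $\sO_Y(-S)$ are Cohen--Macaulay by Theorem \ref{thm:CM}, so their quotient $\sO_S$ is $S_2$.

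Let $u\in k(C)\subset k(S)$ be integral over $\sO_{C,x}$, and let $\eta$ be a codimension one point of $S$.
\begin{itemize}
\item If $f(\eta)\neq x$, then $\sO_{C,f(\eta)}$ is normal, so $u\in\sO_{C,f(\eta)}\subset\sO_{S,\eta}$.
\item If $f(\eta)=x$, then $\sO_{S,\eta}$ is a DVR containing $\sO_{C,x}$ by Proposition \ref{prop:model}(b), so again $u\in\sO_{S,\eta}$.
\end{itemize}
Since $S$ is $S_2$, it follows that $u\in H^0(S,\sO_S)$. By Proposition \ref{prop:vanishing}, the composition
\[
R\longrightarrow\sO_{C,x}\hookrightarrow H^0(S,\sO_S)
\]
is surjective. Hence $u\in\sO_{C,x}$, and $C$ is normal at $x$.
\end{proof}

\begin{remark}
The residue characteristic enters only through Theorems \ref{thm:MMP} and \ref{thm:CM}, and the perfectness of the residue field only through Theorem \ref{thm:CM}. The Grauert--Riemenschneider vanishing behind the latter is extended to imperfect residue fields of characteristic $p>5$ in the preprint \cite{Bhu}. Granting that result, the proof above applies unchanged without the perfectness assumption.
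\end{remark}

\end{document}
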